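\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of the affineness of the maximal \'etale locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelich recently proved that the \'etale locus of a finite type morphism from a normal scheme $X$ to an excellent regular scheme is affine over $X$, as conjectured in EGA IV. We give a short proof, which also removes the excellence hypothesis. It follows a single idempotent through two flat base changes. Beyond textbook commutative algebra, it uses only the existence of big Cohen--Macaulay algebras, and in equal characteristic even this can be avoided.
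\end{abstract}

\maketitle

\section{Introduction}

A morphism from a normal scheme to a regular scheme cannot ramify only in high codimension. This is due to Zariski and Nagata for quasi-finite morphisms, to van der Waerden for birational ones, and to Gabber in general (see \cite[0EA4]{sp}).

\begin{theorem}[Purity of the ramification locus]\label{thm:purity}
Let $f: X \to Y$ be locally of finite type, with $X$ normal and $Y$ regular. Each irreducible component of the set where $f$ fails to be \'etale has codimension at most $1$ in $X$.
\end{theorem}

Grothendieck and Dieudonn\'e conjectured a stronger statement in \cite[21.12.14]{EGAIV}, and it is the subject of this paper.

\begin{theorem}[Affineness of the maximal \'etale locus]\label{thm:main}
Let $f: X \to Y$ be locally of finite type, with $X$ normal and $Y$ regular, and let $V \subset X$ be the open set of points at which $f$ is \'etale. Then the open immersion $V \to X$ is affine.
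\end{theorem}

Theorem~\ref{thm:purity} follows by localizing at a generic point of $X \setminus V$, because the punctured spectrum of a normal Noetherian local ring of dimension at least $2$ is not affine.

For $Y$ excellent and defined over a field, Theorem~\ref{thm:main} is \cite[0ECD]{sp}. Zelich proved it for every excellent $Y$ in \cite[Theorem 4.1]{ZelichAffine}, and it is the main theorem of Chapter 3 of his thesis \cite{ZelichThesis}. His proof is an induction on $\dim Y$. Theorem~\ref{thm:purity} and Hartshorne--Lichtenbaum vanishing remove the top cohomology groups of $\cO_V$. The others are handled by two spectral sequences, using the Tor-independence of perfect rings and Bhatt's theorem that absolute integral closures are Cohen--Macaulay \cite{Bhatt}. Characteristic $0$ is treated separately.

Our proof of Theorem~\ref{thm:main} uses none of these results, and involves neither induction nor higher cohomology. It has one substantial input, which we do not reprove: a finite extension domain of a complete regular local ring maps to a faithfully flat algebra over that ring (Theorem~\ref{thm:cover}). In mixed characteristic this is a theorem of Andr\'e \cite{Andre}, of which Bhatt's theorem is a later strengthening. Any such algebra will do, and we need neither Frobenius nor $p$-th roots in it. In equal characteristic, Taylor expansion supplies the algebra we need (Remark~\ref{rem:taylor}).

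Here is the strategy. Suppose $Y = \Spec A$, and let $S = H^0(\cO_V)$. Let $B$ be the normalization of $A$ in the function field of $V$. The graph of $V \to \Spec B$ defines an idempotent function $e$ on $V \times_Y \Spec B$, and we use it twice.
\begin{enumerate}
\item[(i)] Let $A$ be complete local with separably closed residue field, and let $M$ be a local $B$-algebra that is faithfully flat over $A$. Flat base change puts $e$ in $S \otimes_A M$. If $\Spec S$ has a point over the closed point of $\Spec A$, then Krull's intersection theorem forces $e = 1$, and so $S = A$ (Theorem~\ref{thm:local}).
\item[(ii)] For general $A$, it follows that $S$ is flat and unramified over $A$ at each prime. Flatness puts $e$ in $S \otimes_A B$, and this shows that the local rings of $S$ are local rings of $B$ (Theorem~\ref{thm:general}).
\end{enumerate}
These two facts imply that $\Spec S \to X$ lands in $V$. Thus $V$ is a retract of an affine scheme. As corollaries, we show that the ring of global functions on a quasi-compact separated \'etale scheme over a regular ring is an \'etale algebra, and we recover Zelich's cohomological criterion for affineness.

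The idea of studying $H^0(\cO_V)$ by base change to a Cohen--Macaulay cover comes from \cite{ZelichAffine,ZelichThesis}, where Hanlin Cai is credited with suggesting the absolute integral closure. Combining a linear functional with Krull's theorem is a standard device in Hochster's theory of solid algebras \cite{Hochster}. The use of reflexivity in (ii) is in the spirit of Auslander's proof of purity \cite{Auslander}.

\subsubsection*{Notation and conventions}
Rings are commutative. Regular rings are Noetherian, and regular schemes are locally Noetherian. We write $H^i(\cO_V)$ for $H^i(V,\cO_V)$, and $\kappa(\ideal{p})$ for the residue field of a prime $\ideal{p}$. For an $A$-scheme $V$ and an $A$-algebra $C$, let $V_C = V \times_{\Spec A} \Spec C$. If $V$ is Noetherian and $C$ is flat over $A$, then $H^i(\cO_{V_C}) = H^i(\cO_V) \otimes_A C$ by \emph{flat base change} \cite[02KH]{sp}.

\section{Preliminary results}

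The following notation will be used throughout.

\begin{construction}\label{con:setup}
Let $A$ be a regular domain with fraction field $K$, and let $V$ be a non-empty, connected, quasi-compact \'etale $A$-scheme. Then $V$ is regular, hence integral, and $V_K = \Spec L$ for a finite separable field extension $L/K$. Let
\[ S = H^0(\cO_V) \subset L, \]
and let $B$ be the integral closure of $A$ in $L$. The ring $B$ is finite over $A$ \cite[032L]{sp}, and $B \otimes_A K = L$. As $V$ is normal, $B \subset S$.

Since $L/K$ is separable, the kernel of the multiplication map $L \otimes_K L \to L$ is generated by $1-e$ for a unique idempotent
\[ e \in L \otimes_K L = L \otimes_A B. \]
We have $e \neq 0$, and $e = 1$ if and only if $L = K$.
\end{construction}

\begin{lemma}\label{lem:idempotent}
Restriction to the generic fiber identifies $H^0(\cO_{V_B})$ with a subring of $L \otimes_K L$ that contains $e$.
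\end{lemma}

\begin{proof}
The scheme $V_B$ is quasi-compact and \'etale over the normal Noetherian domain $B$. It is therefore a finite disjoint union of normal integral schemes, whose generic points are the points of $\Spec(L \otimes_K L)$. Hence the restriction map is injective, and every idempotent of $L \otimes_K L$ extends to a locally constant function on $V_B$.
\end{proof}

We now state our external input.

\begin{theorem}[Hochster--Huneke, Andr\'e]\label{thm:cover}
Let $A$ be a complete regular local ring, and let $B \supset A$ be a domain that is finite over $A$. Then there is a $B$-algebra $M$ that is faithfully flat over $A$.
\end{theorem}

Indeed, $B$ is a complete local domain, so it has a balanced big Cohen--Macaulay algebra $M$. This is proved in \cite{HH} in equal characteristic and in \cite[Th\'eor\`eme 0.7.1]{Andre} in mixed characteristic. Such an algebra is faithfully flat over $A$ by \cite[6.7]{HH}. After localizing $M$ at a prime lying over the maximal ideal of $A$, we may assume that $M$ is a local ring.

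The next lemma is well known, and is usually attributed to Auslander.

\begin{lemma}\label{lem:retraction}
Let $A$ be a complete Noetherian local ring and $M$ a faithfully flat $A$-algebra. There is an $A$-linear map $\phi: M \to A$ with $\phi(1) = 1$.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of the residue field of $A$, so that $\End_A(E) = A$. By faithful flatness, the map $E \to M \otimes_A E$ is injective, and so it has an $A$-linear retraction $r$. Let $\phi(m)$ be the endomorphism $r(m \otimes -)$ of $E$.
\end{proof}

\section{The complete local case}

This section contains the heart of the argument.

\begin{theorem}\label{thm:local}
In Construction~\ref{con:setup}, suppose that $(A,\ideal{m},k)$ is a complete regular local ring and that $k$ is separably closed. If $\ideal{m}S \neq S$, then $S = A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cover}, there is a local ring $M$ which is a $B$-algebra and is faithfully flat over $A$. For $u \in L \otimes_A B$, write $u_M$ for its image in $L \otimes_A M$. As $M$ is flat, we may regard $T \otimes_A M$ as a subring of $L \otimes_A M$ for every $A$-subalgebra $T \subset L$.

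By Lemma~\ref{lem:idempotent}, $e$ is a function on $V_B$. Pulling it back along $V_M \to V_B$ and applying flat base change, we find that
\[ e_M \in H^0(\cO_{V_M}) = S \otimes_A M. \]
Choose a finitely generated $A$-subalgebra $T \subset S$ with $e_M \in T \otimes_A M$. Then $T$ is a Noetherian domain with $\ideal{m}T \neq T$. Let $\ideal{n} \subset T$ be a maximal ideal containing $\ideal{m}T$.

\begin{claim}\label{claim:krull}
If $u \in L \otimes_A B$ is an idempotent with $u_M \in \ideal{n}(T \otimes_A M)$, then $u = 0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:krull}]
Suppose $u \neq 0$. Write $u = \sum_i a_i \otimes b_i$, where the $a_i \in L$ are linearly independent over $K$, the $b_i$ lie in $B$, and $b_1 \neq 0$. Since $B \otimes_A K$ is a field, there is a $z \in B$ such that $zb_1$ is a non-zero element of $A$. Take $\phi$ as in Lemma~\ref{lem:retraction}, and consider the $L$-linear map
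\[ \Phi: L \otimes_A M \to L, \qquad a \otimes m \mapsto a\,\phi(zm). \]
For each $j \ge 1$ we have $u_M = u_M^j \in \ideal{n}^j(T \otimes_A M)$, and $\Phi$ sends this ideal into $\ideal{n}^j$. By Krull's intersection theorem, $\bigcap_j \ideal{n}^j = 0$. Therefore
\[ 0 = \Phi(u_M) = \sum_i a_i\,\phi(zb_i). \]
The coefficients $\phi(zb_i)$ lie in $A$, and $\phi(zb_1) = zb_1 \neq 0$. This contradicts the independence of the $a_i$.
\end{proof}

The field $T/\ideal{n}$ is finite over $k$ by the Nullstellensatz, and hence is purely inseparable over $k$. Consequently, the spectrum of
\[ (T \otimes_A M)/\ideal{n}(T \otimes_A M) = T/\ideal{n} \otimes_k M/\ideal{m}M \]
is homeomorphic to that of the local ring $M/\ideal{m}M$, so it is connected. One of the idempotents $e_M$ and $1-e_M$ thus lies in $\ideal{n}(T \otimes_A M)$. By Claim~\ref{claim:krull}, either $e = 0$ or $e = 1$. Since $e \neq 0$, we conclude that $L = K$.

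Now let $s \in S \subset K$ be non-zero. As $A$ is factorial, we may write $s = a/b$ with $a,b \in A$ coprime. Multiplication by $a$ is injective on $A/bA$, and so by flatness it is injective on $\cO_V/b\cO_V$. It is also zero on $\cO_V/b\cO_V$, because $a = bs$. Hence $\cO_V/b\cO_V = 0$, that is, $b$ is a unit of $S$. Since $\ideal{m}S \neq S$, we get $b \notin \ideal{m}$, and so $s \in A$.
\end{proof}

\begin{remark}\label{rem:taylor}
If $A$ contains a field, the algebra $M$ in the above proof can be written down without Theorem~\ref{thm:cover}. The construction is a variant of the use of differential operators in \cite[0ECD]{sp}. Write $A = k[[x]]$ with $x = (x_1,\dots,x_d)$, and let $\tau: A \to A[[t]]$ be the ring map $a(x) \mapsto a(x+t)$, where $t = (t_1,\dots,t_d)$. For each $n \ge 1$, view the thickening $V \times \Spec \mathbb{Z}[t]/(t)^n$ of $V$ as an $A$-scheme through $\tau$. As $V$ is \'etale over $A$, the identity of $V$ extends uniquely to an $A$-morphism from this thickening to $V$. Taking global functions and passing to the limit gives a ring map $S \to S[[t]]$ extending $\tau$. Let $\kappa$ be the residue field of a prime of $S$ containing $\ideal{m}S$. The composite
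\[ B \subset S \to S[[t]] \to \kappa[[t]] \]
restricts on $A$ to the faithfully flat map $a(x) \mapsto a(t)$, so we may take $M = \kappa[[t]]$.
\end{remark}

\section{The general case}

We now determine the local rings of $S$ over an arbitrary regular domain.

\begin{theorem}\label{thm:general}
In Construction~\ref{con:setup}, let $\ideal{q} \subset S$ be a prime, and set $\ideal{p} = \ideal{q} \cap A$ and $\ideal{r} = \ideal{q} \cap B$.
\begin{enumerate}
\item[(i)] The map $A_{\ideal{p}} \to S_{\ideal{q}}$ is flat, $\ideal{p}S_{\ideal{q}} = \ideal{q}S_{\ideal{q}}$, and $\kappa(\ideal{q})$ is separable algebraic over $\kappa(\ideal{p})$.
\item[(ii)] The subrings $B_{\ideal{r}}$ and $S_{\ideal{q}}$ of $L$ are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): Let $A'$ be the completion of a strict henselization of $A_{\ideal{p}}$. It is a complete regular local ring, flat over $A$, with maximal ideal $\ideal{m}' = \ideal{p}A'$, and its residue field is a separable closure of $\kappa(\ideal{p})$. Let $V_1,\dots,V_n$ be the connected components of $V_{A'}$. By flat base change,
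\[ S \otimes_A A' = \prod_{i=1}^n H^0(\cO_{V_i}). \]
Since $\ideal{q}$ and $\ideal{m}'$ both lie over $\ideal{p}$, some prime $\ideal{q}'$ of $S \otimes_A A'$ lies over both of them. It comes from a factor $H^0(\cO_{V_i})$ in which $\ideal{m}'$ generates a proper ideal. By Theorem~\ref{thm:local} this factor is $A'$, and so $(S \otimes_A A')_{\ideal{q}'} = A'$. The canonical map $A_{\ideal{p}} \to A'$ therefore factors as
\[ A_{\ideal{p}} \to S_{\ideal{q}} \to A', \]
where the second map is flat and local, hence faithfully flat. It follows that the first map is flat, that $\ideal{p}S_{\ideal{q}} = \ideal{p}A' \cap S_{\ideal{q}} = \ideal{q}S_{\ideal{q}}$, and that $\kappa(\ideal{q})$ embeds over $\kappa(\ideal{p})$ into $\kappa(\ideal{m}')$.

(ii): The $A$-module $B$ is reflexive. Indeed, its double dual is the intersection in $L$ of its localizations at the height one primes of $A$. This intersection is a finite $A$-algebra containing $B$, so it equals $B$. Dualizing a finite presentation of $\Hom_A(B,A)$ now gives an exact sequence
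\[ 0 \to B \to A^{\oplus a} \to A^{\oplus b}. \]
By (i), applied to all primes, $S$ is flat over $A$. The sequence thus stays exact after tensoring with $S$, and also after tensoring with $\cO_V$ and taking global sections. Comparing the results, we get
\[ S \otimes_A B = \ker(S^{\oplus a} \to S^{\oplus b}) = H^0(\cO_{V_B}). \]
By Lemma~\ref{lem:idempotent}, $S \otimes_A B$ is then a subring of $L \otimes_K L$ containing $e$. The multiplication map $S \otimes_A B \to S$ is surjective, and its kernel consists of the elements killed by $e$. So $S$ is a direct factor of the flat $B$-algebra $S \otimes_A B$, and $B_{\ideal{r}} \to S_{\ideal{q}}$ is faithfully flat. Finally, any element of $S_{\ideal{q}}$ can be written as $\beta/\gamma$ with $\beta,\gamma \in B$ and $\gamma \neq 0$. Then $\beta \in \gamma S_{\ideal{q}} \cap B_{\ideal{r}} = \gamma B_{\ideal{r}}$, so $\beta/\gamma \in B_{\ideal{r}}$.
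\end{proof}

\section{Affineness of the maximal \'etale locus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is local on $X$. We may therefore assume that $Y = \Spec A$ and $X = \Spec R$, where $A$ is a regular domain and $R$ is a normal domain of finite type over $A$. We must show that $V$ is affine, and we may assume it is non-empty. Then Construction~\ref{con:setup} applies to $V$, and $L$ is the fraction field of $R$. Since $R$ is normal, we have inclusions
\[ B \subset R \subset S. \]
Let $g: \Spec S \to X$ be the induced morphism. For a prime $\ideal{q} \subset S$ with image $x = g(\ideal{q})$, we have
\[ B_{\ideal{q} \cap B} \subset \cO_{X,x} \subset S_{\ideal{q}}. \]
By Theorem~\ref{thm:general} (ii), these three rings coincide. By Theorem~\ref{thm:general} (i), $f$ is then flat and unramified at $x$, so $x \in V$.

Hence $g$ factors through $V$, and the composite $V \to \Spec S \to V$ is the identity. The map $V \to \Spec S$ is thus a section of a separated morphism, so it is a closed immersion. Therefore $V$ is affine.
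\end{proof}

We end with two consequences.

\begin{corollary}\label{cor:hull}
Let $A$ be a regular ring, let $V$ be a quasi-compact separated \'etale $A$-scheme, and let $S = H^0(\cO_V)$. Then $S$ is an \'etale $A$-algebra, and $V \to \Spec S$ is an open immersion whose complement has codimension at least $2$.
\end{corollary}

\begin{proof}
Working on connected components, we may assume that we are in the setting of Construction~\ref{con:setup}. By Zariski's main theorem \cite[02LR]{sp}, $V \to \Spec B$ is an open immersion. Its image lies in the \'etale locus $W$ of $\Spec B \to \Spec A$. The scheme $W$ is regular, and it is affine by Theorem~\ref{thm:main}. The union $D$ of the codimension one components of $W \setminus V$ is the support of an effective Cartier divisor, so $W \setminus D$ is affine too. The complement of $V$ in the normal scheme $W \setminus D$ has codimension at least $2$, and hence $W \setminus D = \Spec S$.
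\end{proof}

The second consequence contains the criterion of \cite[Theorem 3.1]{ZelichAffine} and \cite[Chapter 3]{ZelichThesis} for \'etale schemes that are `cohomologically pure in codimension $1$'.

\begin{corollary}\label{cor:cohpure}
Let $(A,\ideal{m})$ be a regular local ring of dimension $d$, and let $V$ be a quasi-compact separated \'etale $A$-scheme. If $H^{d-1}(\cO_V) = 0$ and the $A$-modules $H^i(\cO_V)$ for $i \ge 1$ are supported on $\{\ideal{m}\}$, then $V$ is affine.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:hull}, $V$ is open in $\Spec S$. Suppose its complement is non-empty, and let $\ideal{q}$ be a generic point of the complement. Then $\ideal{q}$ has height $c \ge 2$, and the preimage of $V$ in $\Spec S_{\ideal{q}}$ is the punctured spectrum. By flat base change and Grothendieck's non-vanishing theorem,
\[ H^{c-1}(\cO_V) \otimes_S S_{\ideal{q}} = H^c_{\ideal{q}S_{\ideal{q}}}(S_{\ideal{q}}) \neq 0. \]
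The support hypothesis forces $\ideal{q}$ to lie over $\ideal{m}$. As $S$ is \'etale over $A$, this gives $c = d$, contradicting $H^{d-1}(\cO_V) = 0$.
\end{proof}

\end{document}
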